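# Prime Fano 3-folds in cluster format, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coughlan and Ducat constructed Fano 3-folds from rank 2 cluster varieties by computer, testing quasismoothness and primality one family at a time. We replace the primality test by a single argument: the cluster varieties are factorial, and factoriality passes to their quasismooth pullbacks. We then construct by hand 18 prime families of codimension 4 and Fano index at least 3. This is only a partial reproof of their main theorem. It does not recover the families of index 1 or 2, those of codimension 5, or the completeness of their list.

## 1. Introduction

### 1.1 Motivation

The main theorem of Coughlan and Ducat [CD, Theorem 1.1] makes three assertions about candidate Fano 3-folds in the Graded Ring Database.

1. Prime cluster constructions exist for 25 of the 29 candidates of codimension 4 and index 1 that have no type I centre.
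2. They exist for 45 of the 61 candidates of codimension 4 and index at least 2.
3. Cluster formats give 50 families in codimension 5.

Their proof uses a computer to enumerate gradings, to test quasismoothness and to test primality.

**Primality.** In [CD, §5.2], one checks for each family that a chosen divisor is irreducible, and then applies Nagata's lemma. Takagi [T] also verifies such a condition for each family built from his key varieties. We apply Nagata's lemma once, to the key variety, and descend to the 3-fold by a Lefschetz argument.

**Lefschetz theorems.** The theorems of Ravindra–Srinivas [RS] and Brevik–Nollet [BN] concern general members of suitable linear systems, whereas we need arbitrary weighted equations, with no control of base loci. Grothendieck's method of formal lifting [SGA2, XI–XII] needs no generality (see also [Ko]). Section 3 gives a self-contained graded version. The method is his, and our contribution is its application to formats.

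### 1.2 Rank 2 cluster formats

We recall the definitions from [CD]. The variety $X_{\mathsf C_2}\subset\mathbb A^{13}$ has equations
$$\begin{aligned}
\theta_i\theta_j&=A_{ij}\theta_{ij}+A_{jk}A_kA_{ki},\\
\theta_{ki}\theta_{ij}&=A_i\theta_i^2+\lambda A_{jk}\theta_i+A_jA_{jk}^2A_k,\\
\theta_i\theta_{jk}&=A_{ij}A_j\theta_j+\lambda A_{ki}A_{ij}+A_kA_{ki}\theta_k,
\end{aligned}\tag{1.1}$$
where $\{i,j,k\}=\{1,2,3\}$. The variety $X_{\mathsf G_2}\subset\mathbb A^{18}$ has equations
$$\begin{aligned}
\theta_i\theta_j&=A_{ij}\theta_{ij}+A_{jk}A_kA_{kl}^2A_lA_{li},\\
\theta_{ij}\theta_{jk}&=A_j\theta_j^3+\lambda_{jl}A_{kl}A_{li}\theta_j^2+\lambda_{ik}A_{kl}^2A_lA_{li}^2\theta_j+A_kA_{kl}^3A_l^2A_{li}^3A_i,\\
\theta_i\theta_{jk}&=A_{ij}A_j\theta_j^2+\lambda_{jl}A_{kl}A_{li}A_{ij}\theta_j+\lambda_{ik}A_{kl}^2A_lA_{li}^2A_{ij}+A_kA_{kl}^2A_lA_{li}\theta_k,\\
\theta_i\theta_k&=A_{ij}A_jA_{jk}\theta_j+\lambda_{jl}A_{ij}A_{jk}A_{kl}A_{li}+A_{kl}A_lA_{li}\theta_l,\\
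\theta_{ij}\theta_{kl}&=A_jA_{jk}^2A_k\theta_j\theta_k+A_{li}A_{jk}(\lambda_{ik}\theta_i\theta_k+\lambda_{jl}\theta_j\theta_l)+A_lA_{li}^2A_i\theta_l\theta_i\\
&\qquad+A_{ij}A_{jk}^2A_{kl}A_{li}^2(A_iA_jA_kA_l-\lambda_{ik}\lambda_{jl}),
\end{aligned}\tag{1.2}$$
where $(i,j,k,l)$ runs over the dihedral permutations of $(1,2,3,4)$. Double subscripts are unordered.

The *cluster variables* form a cycle $\theta_1,\theta_{12},\theta_2,\dots$. We call all the $A$'s and $\lambda$'s *coefficients*. The equations are homogeneous for a lattice $M$ that has the degrees of the cluster variables as a basis.

A grading $d\colon M\to\mathbb Z$ is *positive* if the $\theta$'s and $\lambda$'s have positive degree and the $A$'s have nonnegative degree. Let $J$ be the set of $A$'s of degree zero. Homogeneity gives
$$2d(\lambda)=\sum d(A_i),\qquad 3d(\lambda_{ik})=2d(A_i)+d(A_j)+2d(A_k)+d(A_l),$$
so **$J$ omits at least one $A_i$**.

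Setting the variables in $J$ equal to 1 gives the key variety $X_J\subset\mathbb A^N$. If $A_{ij}\in J$, then $\theta_{ij}$ is redundant and may be dropped. The formats $\mathsf G_2^{(5)}$ and $\mathsf G_2^{(4)}$ arise by dropping $\theta_{12}$, or both $\theta_{12}$ and $\theta_{34}$.

Give $\mathbb A^m$ positive weights $n_1,\dots,n_m$, and let $\phi\colon\mathbb A^m\to\mathbb A^N$ be a graded map. The cone $\widehat Y=\phi^{-1}(X_J)$ is a *regular pullback* if it has the same codimension as $X_J$. We write $Y\subset\mathbb P(n_1,\dots,n_m)$ for its projectivisation.

### 1.3 Main results

**Theorem 1.1.** *Let $Y$ be a quasismooth regular pullback of dimension at least 3 from a rank 2 cluster format with a positive grading. Then $\mathbb C[\widehat Y]$ is factorial. If $Y$ is well formed, then $\operatorname{Cl}Y=\mathbb Z\cdot\mathcal O(1)$.*

This supplies the primality in assertions (1) and (2); see Remark 3.2. It holds for every quasismooth member of a family.

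**Theorem 1.2.** *For each row below there is a prime quasismooth Fano 3-fold $Y$ in cluster format, of codimension 4 in the given weighted projective space, with $-K_Y=\mathcal O(q)$ and terminal quotient singularities of the listed indices.*

| No. | $q$ | Weights | Indices | Degree |
|---|---|---|---|---|
| 1 | 7 | 2,3,4,5,5,6,7,8 | 2,2,2,5,8 | 1/40 |
| 2 | 7 | 2,3,3,4,5,7,8,11 | 2,2,3,11 | 1/33 |
| 3 | 6 | 1,5,6,7,8,9,10,11 | 5,11 | 1/55 |
| 4 | 6 | 1,2,3,4,5,5,6,7 | 5,7 | 3/35 |
| 5 | 5 | 1,1,2,3,3,4,5,7 | 7 | 2/7 |
| 6 | 5 | 1,3,4,4,5,5,6,7 | 4,4,7 | 1/14 |
| 7 | 4 | 1,1,2,2,3,3,4,5 | 3,5 | 7/15 |
| 8 | 4 | 1,1,2,2,3,4,5,7 | 7 | 3/7 |
| 9 | 4 | 1,2,3,3,3,4,4,5 | 3,3,3,5 | 1/5 |
| 10 | 4 | 2,3,3,4,4,5,5,5 | 3,5,5,5 | 1/15 |
| 11 | 3 | 1,2,3,4,5,6,7,8 | 2,2,2,8 | 1/8 |
| 12 | 3 | 1,3,5,7,8,9,10,11 | 5,11 | 2/55 |
| 13 | 3 | 1,1,2,2,3,3,5,7 | 7 | 4/7 |
| 14 | 3 | 1,1,2,2,3,3,4,5 | 2,2,5 | 3/5 |
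| 15 | 3 | 2,3,3,4,4,5,5,7 | 2,2,4,4,7 | 1/14 |
| 16 | 3 | 1,2,3,3,4,5,5,7 | 5,7 | 6/35 |
| 17 | 3 | 1,1,2,2,2,3,3,4 | 2,2,2,4 | 3/4 |
| 18 | 3 | 1,2,3,3,4,4,5,5 | 2,2,5,5 | 1/5 |

The degree $\mathcal O(1)^3$ is determined by $q$ and the singularities through Riemann–Roch [BS], and is listed for identification.

In each index $q\ge3$, the table has as many Hilbert series as [CD, §5.4] reports prime constructions for. Nos. 1–10 correspond in this way to the existence half of their corollary on index at least 4. Its nonexistence half is due to Prokhorov [P1].

Nos. 1 and 2 are the two codimension 4 candidates singled out in [P2]. Nos. 4, 5, 7, 8, 13 and 14 are proposed in [BS, Table 4]. We have not compared the other rows with individual database entries.

**What is not proved here.** We do not construct the 25 families of assertion (1), the 27 families of index 2 in assertion (2), or the 50 families of assertion (3). Nor do we show that there are no others. For these statements the enumeration and quasismoothness computations of [CD] are still needed. Our two theorems use only the definitions from that paper.

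### 1.4 Outline of the paper

In §2 we prove that the key varieties are factorial, and in §3 we deduce Theorem 1.1. Section 4 gives a quasismoothness condition and two small subformats. In §5 we prove Theorem 1.2.

### 1.5 Conventions and terminology

We work over $\mathbb C$. A variety $Y$ is *quasismooth* if $\widehat Y\setminus0$ is smooth, and *well formed* if $\mathbb C^*$ acts freely on $\widehat Y$ in codimension 1. It is *prime* if $\operatorname{Cl}Y=\mathbb Z$. We write $P_v$ for the coordinate point of a variable $v$.

## 2. Cluster varieties of rank 2

### 2.1 Basic properties

Let $X=\operatorname{Spec}\mathcal A$ be either cluster variety, and let $\mathcal C$ be the polynomial ring on its coefficients. The basis below is the familiar one from [GHK]. The charts and the projection to the $\theta_i$ also appear in [CD]. We prove what we need directly from the equations.

**Proposition 2.1.**

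1. *$\mathcal A$ is a free $\mathcal C$-module on the monomials in pairs of adjacent cluster variables.*
2. *$\mathcal A$ is a Gorenstein domain. Its canonical module is $\mathcal A(-\sigma)$, where $\sigma\in M$ is the sum of the degrees of the coefficients.*
3. *The singular locus of $X$ has codimension at least 4.*
4. *$\mathcal A$ is factorial.*

*Proof.* (1) The grading $d(\theta_i)=3$, $d(\theta_{ij})=5$ is positive on every variable. Modulo the coefficients, the equations say exactly that products of nonadjacent cluster variables vanish. So the stated monomials span, by graded Nakayama.

For independence, let $\mathcal A'$ be obtained by inverting all the $A_{ij}$, and solve the first line of equations for the $\theta_{ij}$. We claim that the remaining equations reduce to one in the $\mathsf C_2$ case and two in the $\mathsf G_2$ case. The degrees of the $A_{ij}$ are linearly independent, so by homogeneity we may check this with $A_{ij}=1$.

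For $\mathsf C_2$ we have $\theta_{ij}=\theta_i\theta_j-A_k$, and the third line of (1.1) becomes
$$\theta_1\theta_2\theta_3=A_1\theta_1+A_2\theta_2+A_3\theta_3+\lambda.\tag{2.1}$$
The second line follows from $\theta_{ki}\theta_{ij}=\theta_i(\theta_k\theta_{ij})-A_j\theta_{ij}$.

For $\mathsf G_2$ we have $\theta_{ij}=\theta_i\theta_j-A_kA_l$, and the fourth line of (1.2) is the pair of equations
$$\theta_i\theta_k=A_j\theta_j+\lambda_{jl}+A_l\theta_l.\tag{2.2}$$
The third, second and fifth lines follow in turn by expanding
$$\begin{aligned}
\theta_i\theta_{jk}&=\theta_j(\theta_i\theta_k)-A_lA_i\theta_i,\\
\theta_{ij}\theta_{jk}&=\theta_j(\theta_i\theta_{jk})-A_kA_l\theta_{jk},\\
(\theta_i\theta_k-\lambda_{jl})(\theta_j\theta_l-\lambda_{ik})&=(A_j\theta_j+A_l\theta_l)(A_i\theta_i+A_k\theta_k).
\end{aligned}$$
This proves the claim.

The leading terms are $\theta_1\theta_2\theta_3$, respectively the coprime pair $\theta_1\theta_3$, $\theta_2\theta_4$. Hence $\mathcal A'$ is free over $\mathcal C[A_{ij}^{-1}]$ on the monomials $\theta_i^r\theta_j^s$ with $j\equiv i+1$. Now $\theta_i^r\theta_{ij}^s$ is a unit times $\theta_i^{r+s}\theta_j^s$, plus terms of lower degree in $\theta_i,\theta_j$. This matches our monomials bijectively with a basis, so they are independent.

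(2) Solving (2.1) or (2.2) for the $\lambda$'s shows that $\mathcal A'$ is a polynomial ring with the $A_{ij}$ inverted. By (1), $\mathcal A\subset\mathcal A'$, so $\mathcal A$ is a domain of dimension $\dim\mathcal C+2$.

The coefficients form a regular sequence, and the quotient is the Stanley–Reisner ring of a triangulated circle. That ring is Gorenstein, with canonical generator in multidegree zero [BH, Chapter 5]. This gives (2).

(3) Invert a cluster variable $\theta$. The equation for the product of its two neighbours solves for the coefficient $A$ with the same subscript as $\theta$. The equations with $\theta$ on the left solve successively for the other cluster variables.

Thus $\mathcal A[\theta^{-1}]$ is generated by $\theta^{\pm1}$, its two neighbours, and the coefficients other than $A$. Their number equals $\dim\mathcal A$, so they are algebraically independent and the chart is smooth.

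Where all cluster variables vanish, so do the monomials at the end of the first line of equations. These monomials have no common factor. So that locus has dimension at most $\dim\mathcal C-2=\dim X-4$.

(4) Modulo $A_{12}$, the product $\theta_1\theta_2$ is a monomial in the other coefficients. By (1), $\theta_1$ is therefore a nonzerodivisor on $\mathcal A/(A_{12})$. Hence this ring embeds in $\mathcal A[\theta_1^{-1}]/(A_{12})$, which is a domain because $A_{12}$ is one of the coordinates in (3).

By symmetry every $A_{ij}$ is prime. Inverting these primes gives the factorial ring $\mathcal A'$, so $\mathcal A$ is factorial by Nagata's lemma [M, Theorem 20.2]. ∎

### 2.2 Cluster varieties as key varieties

**Lemma 2.2.** *For a positive grading, $X_J$ is Gorenstein and factorial, and its singular locus has codimension at least 4.*

*Proof.* We first show that the degrees of the variables in $J$ extend to a basis of $M$. Identify variables with their degrees. The $\theta_i$ and $A_{ij}$ form a basis, and we work modulo the $A_{ij}$.

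For $\mathsf C_2$ we have $A_1\equiv\theta_2+\theta_3$ and $A_2\equiv\theta_1+\theta_3$. So $A_1,A_2,\theta_3$ is a basis of the quotient.

For $\mathsf G_2$ we have $A_i\equiv\theta_j+\theta_l-\theta_i$. So $A_1,A_2,A_3,\theta_1$ is a basis of the quotient.

Since $J$ omits some $A_i$, the assertion follows by symmetry. A subtorus therefore rescales the variables in $J$ independently, and
$$X\cap\{A\ne0\text{ for all }A\in J\}\cong X_J\times(\mathbb C^*)^{|J|}.$$
Now apply Proposition 2.1. ∎

The same subtorus shows that other nonzero constant values for $J$ give nothing new.

The cone $\widehat Y$ is cut out of $X_J\times\mathbb A^m$ by the $N$ homogeneous equations $v=\phi^*(v)$. So every component has at least the expected dimension. For a regular pullback these equations form a regular sequence, and adjunction gives
$$\omega_{\mathbb C[\widehat Y]}=\mathbb C[\widehat Y](-q),\qquad q=\sum n_i-\sum d(\theta),\tag{2.3}$$
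where the last sum is over the cluster variables that have not been dropped.

## 3. Primality

**Proposition 3.1.** *Let $S$ be a finitely generated, positively graded, Cohen–Macaulay factorial ring with $S_0=\mathbb C$. Let $R$ be its quotient by a homogeneous regular sequence of positive degrees. If the singular locus of $R$ has codimension at least 4, then $R$ is factorial.*

*Proof.* A ring is regular at every regular point of a hypersurface section. All singular loci here are cones, so they lose at most one dimension on taking a section. Hence each intermediate quotient also has singular locus of codimension at least 4. By induction we may assume $R=S/(f)$.

By Serre's criterion, $R$ is a normal domain. Its class group is generated by homogeneous primes $I$ of height one [F, §10], so we must show that each such $I$ is principal.

Let $U$ be the regular locus of $\operatorname{Spec}R$ and put $L_1=\widetilde I|_U$. Since $R$ is Cohen–Macaulay, the codimension hypothesis gives
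$$H^0(U,\mathcal O)=R,\qquad H^1(U,\mathcal O)=H^2(U,\mathcal O)=0.$$

**Step 1: lifting.** Cover $U$ by sets $D(g)$, with $g$ homogeneous, on which $I$ has a homogeneous generator. The obstruction to lifting the transition functions from $S/(f^n)$ to $S/(f^{n+1})$ lies in $H^2(U,\mathcal O)=0$. The Čech complex is graded, so the lifts can be chosen homogeneous.

We obtain compatible graded invertible sheaves $L_n$ on the thickenings of $U$. Put $E_n=H^0(U,L_n)$, so that $E_1=I$, and put $E_0=0$. Suppressing degree shifts, we have exact sequences
$$0\to L_{n-1}\xrightarrow{f}L_n\to L_1\to0,\qquad 0\to L_1\xrightarrow{f^n}L_{n+1}\to L_n\to0.\tag{3.1}$$

**Step 2: finiteness.** The module $Q=H^1(U,L_1)$ vanishes after localising at any point of $U$. It is also finitely generated. To see this, dualise a finite presentation of $I^\vee$ to get an exact sequence
$$0\to L_1\to\mathcal O_U^r\to\mathcal O_U^s,$$
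and let $\mathcal F$ be the image of the last map. Since $H^1(U,\mathcal O)=0$, the module $Q$ is a quotient of $H^0(U,\mathcal F)\subset R^s$.

**Step 3: stabilisation.** Let $\delta_n\colon E_n\to Q$ be the connecting map of the second sequence in (3.1), and let $Q_n$ be its image. Let $I_n$ be the image of $E_n$ in $I$.

Naturality gives $\delta_n(fe)=\delta_{n-1}(e)$ for $e\in E_{n-1}$. So the $Q_n$ increase, and
$$I_n/I_{n+1}\cong E_n/(fE_{n-1}+\ker\delta_n)\cong Q_n/Q_{n-1}.$$
As $Q$ is noetherian, the $I_n$ stabilise at some $I_\infty$. The quotient $I/I_\infty$ has a finite filtration by subquotients of $Q$, so it vanishes on $U$.

**Step 4: passage to the limit.** By (3.1), every $E_n$ has finite-dimensional graded pieces and vanishes in negative degrees. Put
$$E=\bigoplus_d\varprojlim_n(E_n)_d.$$
Inverse limits are exact on sequences of finite-dimensional spaces. So the sequences $0\to E_{n-1}\to E_n\to I_n\to0$ give
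$$0\to E\xrightarrow{f}E\to I_\infty\to0.$$
By graded Nakayama, $E$ is finitely generated over $S$.

At a point $p\in U$, the element $f$ is a nonzerodivisor on $E_p$ and $E_p/fE_p\cong R_p$. Hence $E_p\cong S_p$. Thus $E^{\vee\vee}$ is reflexive of rank one and agrees with $E$ along $U$. It is free because $S$ is factorial. Therefore $L_1\cong\mathcal O_U$, and $I\cong R$. ∎

*Proof of Theorem 1.1.* Take $S=\mathbb C[X_J\times\mathbb A^m]$, which is Cohen–Macaulay and factorial by Lemma 2.2. The ring $\mathbb C[\widehat Y]$ is its quotient by a regular sequence. It has dimension at least 4 and is regular away from the origin, so Proposition 3.1 applies.

Every prime divisor of $Y$ is therefore cut out by one homogeneous element. For well formed $Y$, this says that the ample class $\mathcal O(1)$ generates $\operatorname{Cl}Y$. ∎

**Remark 3.2.** The codimension 4 formats found to be prime in [CD, §5.2] are the $\mathsf C_2$ and $\mathsf G_2^{(4)}$ formats with positive grading, together with hypersurfaces in $\operatorname{Gr}(2,5)$ format. For the latter, apply Proposition 3.1 to a polynomial ring over the Plücker algebra, which is Cohen–Macaulay and factorial. Theorem 1.1 also covers $\mathsf G_2^{(5)}$ format whenever the $d(A_i)$ are nonnegative and not all zero.

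## 4. Quasismoothness conditions and subformats

From now on $X_J\subset\mathbb A^N$ has codimension 4, the degrees of its variables have no common factor, and $m=8$.

### 4.1 Quasismoothness conditions

Call $p\in\mathbb A^8$ *free* if, for each of the $N$ variables, some monomial of the same degree is nonzero at $p$. Let $B$ be the closed cone of points that are not free. It contains every point with nontrivial stabiliser, and it lies in the zero locus of every coordinate of weight 1.

**Lemma 4.1.** *Suppose that one pullback $\widehat Y_0=\phi_0^{-1}(X_J)$ is smooth of dimension 4 along $B\setminus0$, and that its orbifold points are isolated and terminal. Then the general pullback is a prime quasismooth 3-fold with the same orbifold points, and $-K_Y=\mathcal O(q)$ with $q$ as in (2.3).*

*Proof.* Let $\Phi$ be the vector space of graded maps. The evaluation map $\Phi\times(\mathbb A^8\setminus B)\to\mathbb A^N$ is a submersion.

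The set $\operatorname{Sing}X_J$ has codimension at least 8 in $\mathbb A^N$. For general $\phi$, its preimage outside $B$ is therefore finite. It is also $\mathbb C^*$-stable, so it is empty. Generic smoothness now shows that $\widehat Y$ is smooth of dimension 4 outside $B$.

At a nonzero point of $\widehat Y_0\cap B$, four of the equations have independent differentials. By the chain rule these four define $X_J$ near the image point. So the universal pullback is smooth over $\Phi$ there. Since $(B\setminus0)/\mathbb C^*$ is proper, smoothness along $B\setminus0$ persists for $\phi$ near $\phi_0$.

The fixed loci of the groups $\mu_r$ are then smooth over this neighbourhood, and proper modulo $\mathbb C^*$. So the number and types of the orbifold points are constant. Theorem 1.1 and (2.3) give the rest. ∎

We also use the usual form of this argument. On a cone that is smooth away from the origin, a general member of a homogeneous linear system is smooth away from the origin, provided some member is smooth along the base locus.

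### 4.2 A subformat of $\mathsf G_2^{(4)}$

Take $J=\{A_{12},A_{34},A_1,A_2,A_3\}$ and set both $\lambda$'s to zero. Write $x_i=\theta_i$, $y=\theta_{23}$, $z=\theta_{41}$, $b=A_{23}$, $c=A_{41}$ and $a=A_4$. We obtain a 5-fold $K\subset\mathbb A^9$:
$$\begin{array}{lll}
x_1x_3=bx_2+acx_4,&x_2x_4=cx_1+bx_3,&yz=x_1x_2+ax_3x_4+abc,\\
x_2x_3=by+ac^2,&x_1y=x_2^2+acx_3,&x_4y=x_3^2+cx_2,\\
x_1x_4=cz+b^2,&x_2z=x_1^2+abx_4,&x_3z=ax_4^2+bx_1.
\end{array}$$

Put $u=x_3x_4-bc$. Solving four equations at a time gives these smooth charts.

| Chart | Other coordinates | Formula for $a$ |
|---|---|---|
| $z\ne0$ | $x_1,x_4,b,a$ | |
| $y\ne0$ | $x_2,x_3,c,a$ | |
| $x_4\ne0$ | $x_3,b,c,z$ | $uz=ax_4^3+b^3$ |
| $c\ne0$ | $x_3,x_4,b,y$ | $uy=ac^3+x_3^3$ |

If $c=x_4=y=0$, then $b=x_1=x_2=x_3=0$. So the charts cover everything except the $a$-axis.

**Lemma 4.2.** *Let $g(x_4,c)$ be homogeneous of degree $d(a)$, without repeated factors. Then $K_g=K\cap\{a=g\}$ is smooth of dimension 4 away from the origin. Its section $b=0$ is smooth at every nonzero point with $y=0$.*

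*Proof.* On the first two charts, $x_4$ and $c$ do not involve $a$, so $K_g$ is a graph. On the first chart, $b$ remains a coordinate.

On the third chart, use $u$ as a coordinate in place of $x_3$. A singular point of $uz=gx_4^3+b^3$ would have $b=0$ and $g=dg=0$, which is impossible as $x_4\neq0$. The same holds after setting $b=0$.

On the fourth chart, use $u$ in place of $b$ and argue in the same way. The section $b=0$ is $x_3x_4y=gc^3+x_3^3$. A singular point with $y=0$ would have $x_3=0$ and again $g=dg=0$. ∎

### 4.3 A subformat of $\mathsf C_2$

Take $J=\{A_1,A_3\}$ and $\lambda=0$. Write $y_i=\theta_{jk}$, $a=A_2$, and
$$(\xi_1,\xi_2,\xi_3)=(\theta_1,A_{31},\theta_3),\qquad(\beta_1,\beta_2,\beta_3)=(A_{23},-\theta_2,A_{12}).$$
We obtain a 6-fold $H\subset\mathbb A^{10}$, a form of the extrasymmetric format of Dicks and Reid:
$$y_jy_k=\xi_i^2+a\beta_i^2,\qquad \xi_iy_i=\xi_j\xi_k-a\beta_j\beta_k,\qquad \beta_iy_i=-\xi_j\beta_k-\xi_k\beta_j.$$

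On $y_i\ne0$, the other coordinates are $\xi_j,\xi_k,\beta_j,\beta_k,a$, and $\beta_i$ does not involve $a$. On $\beta_i\ne0$, they are $\beta_j,\beta_k,\xi_i,y_j,y_k$, and the first equation gives $a$. These smooth charts cover everything except the $a$-axis.

## 5. Applications to constructing Fano 3-folds

We prove Theorem 1.2 by giving a cone $\widehat Y_0$ that satisfies Lemma 4.1 for each row. Each equation imposed on $K$ or $H$ eliminates one variable, leaving the eight weights in the table. The index then follows from (2.3). No defining equation has a linear term, so the embedding codimension is 4.

Throughout, $t$ is a new variable of weight 1. To *add $t$* to a 3-dimensional cone is to take its product with $\mathbb A^1_t$. If the cone is smooth away from the origin, the product is smooth along $B\setminus0$.

To find the orbifold points, fix a prime $r$ and set all variables of weight prime to $r$ equal to zero. We list every nonzero solution, and read off its type from the weights of the local coordinates. An isolated point of index 2 is a *half point*, of type $\frac12(1,1,1)$. Every type listed is of the terminal form $\frac1r(e,-e,e')$, with $e,e'$ prime to $r$.

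### 5.1 Families from $K$

| Nos. | $x_1,x_2,x_3,x_4$ | $y,z$ | $b,c$ | $a$ |
|---|---|---|---|---|
| 1, 11 | 7,6,4,3 | 5,8 | 5,2 | 6 |
| 2 | 8,5,4,6 | 2,11 | 7,3 | 3 |
| 3, 12 | 10,9,7,6 | 8,11 | 8,5 | 6 |
| 5, 13 | 5,3,2,3 | 1,7 | 4,1 | 3 |
| 6, 15 | 6,5,4,4 | 4,7 | 5,3 | 3 |
| 14 | 4,3,2,2 | 2,5 | 3,1 | 3 |

These gradings are positive, since $d(\lambda_{13})=d(a)/3$ and $d(\lambda_{24})=2d(a)/3$.

**Nos. 1 and 5.** Take $K_g$ with $g=x_4^2+c^3$ and $g=x_4+c^3$ respectively. Lemma 4.2 gives smoothness.

No. 5 has only $P_z=\frac17(5,3,4)$. No. 1 has $P_z=\frac18(7,3,5)$, $P_y=\frac15(6,4,2)$, and three half points given by $c=1$, $x_4=b=y=0$, $x_3^3=-1$.

**No. 13.** Take the double cover $b=w^2$ of No. 5, where $d(w)=2$. Here $B\subset\{y=0\}$, and Lemma 4.2 says that the branch divisor is smooth along $y=0$. The only orbifold point is $P_z=\frac17(5,3,2)$.

**Nos. 3 and 11.** Take $g=x_4$ and $g=x_4^2+c^3$ respectively. Cut $K_g$ by a general member $y=sb$ of the pencil $\langle y,b\rangle$, and add $t$. By Lemma 4.2, the member $b=0$ is smooth along the base locus, so the general member is smooth.

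No. 11 has $P_z=\frac18(7,3,1)$ and the three half points of No. 1. No. 3 has $P_z=\frac1{11}(10,6,1)$ and $P_c=\frac15(7,8,1)$. It has no points of even index: there $by=0$, so $b=y=0$, and then $x_1=x_4=0$.

**No. 12.** With $d(w)=3$ and $s$ as in No. 3, impose
$$a=x_4+tc,\qquad y=sb,\qquad x_4=w^2$$
on $K\times\mathbb A^2_{t,w}$. The section $t=0$ is a double cover of the 3-dimensional cone in No. 3. It is étale, hence smooth, where $w\ne0$.

At a point with $t=w=0$, either $c\ne0$ or the point is $P_z$. In the first case the chart equation contains the term $tc^4$, so the point is smooth. At $P_z$ the three equations eliminate $a,b,x_4$. The orbifold points are $P_z=\frac1{11}(10,3,1)$ and $P_c=\frac15(7,8,3)$.

**Nos. 6 and 14.** Take $g=c$ and $g=c^3+cx_4$ respectively. Cut $K_g$ by a general form of degree $d(y)$, and add $t$.

On the base locus $x_3=x_4=y=0$, and also $c=0$; in No. 6 this follows from $ac^2=0$. So the base locus is $P_z$. There $x_4$ is a local coordinate, so the section is smooth.

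The locus of even weights is the conic $x_1=0$, $x_4y=x_3^2$, and the form cuts out two points on it. No. 6 has $P_z=\frac17(6,5,1)$ and $2\times\frac14(5,3,1)$. No. 14 has $P_z=\frac15(4,3,1)$ and two half points.

**No. 2.** Cut $K$ by a general member of $\langle x_4,a^2,ac,c^2,y^3,yx_3\rangle$. It misses the $a$-axis. The base locus is $P_z$, where $x_4$ is a local coordinate, so the section is smooth.

We have $P_z=\frac1{11}(8,7,3)$. For $r=3$, the equations $ac^2=ax_4^2=0$ force $a=0$, leaving one point $\frac13(4,7,2)$ in the chart $c\neq0$. For $r=2$ we get $x_1=0$ and $x_4y=x_3^2$, giving two half points.

**No. 15.** With $d(w)=2$, cut $K\times\mathbb A^1_w$ by general forms of degrees 4 and 6. Together they miss the singular $(a,w)$-plane.

On the base locus in degree 4, the equations give $x_1=x_2=ac=0$. The form of degree 6 then leaves only $P_z$. There the two forms eliminate $x_4$ and $x_1$, giving a smooth point of the cone, of type $\frac17(5,3,2)$.

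On the base locus in degree 6 we have $x_1=a=c=w=0$. The form of degree 4 leaves $P_z$ and two points of the conic $x_4y=x_3^2$. At these two points, the first form is transverse to the conic and the second eliminates $w$. They are of type $\frac14(5,3,3)$.

The remaining orbifold points have $w\ne0$ and $x_1=0$. They are the two half points where a general affine line meets the cone $x_4y=x_3^2$.

### 5.2 Families from $H$

| Nos. | $y_1,y_2,y_3$ | $\xi_1,\xi_2,\xi_3$ | $\beta_1,\beta_2,\beta_3$ | $a$ |
|---|---|---|---|---|
| 4, 16 | 3,5,7 | 6,5,4 | 3,2,1 | 6 |
| 7 | 1,3,5 | 4,3,2 | 3,2,1 | 2 |
| 8 | 1,3,7 | 5,4,2 | 4,3,1 | 2 |
| 9 | 3,3,5 | 4,4,3 | 3,3,2 | 2 |
| 17 | 2,2,4 | 3,3,2 | 2,2,1 | 2 |

These gradings are positive, since $d(\lambda)=d(a)/2$.

**Nos. 4 and 7.** For No. 4 impose $a=\beta_2^3$ and $\beta_1=y_1$. For No. 7 impose $a=\beta_2$ and $\beta_1=0$. On $B$ we have $\beta_3=0$, and in No. 7 also $y_1=0$.

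On $y_3\ne0$ the equations define a graph. On $\beta_2\ne0$ they give the smooth hypersurface $y_1y_3=\xi_2^2+\beta_2^e$, with $e=5$ or $3$. The only other point to check is $P_{y_2}$, where they eliminate $a$ and $\beta_1$.

No. 4 has $P_{y_3}=\frac17(6,5,2)$ and $P_{y_2}=\frac15(6,4,1)$. No. 7 has $P_{y_3}=\frac15(4,3,2)$ and $P_{y_2}=\frac13(4,2,1)$.

**No. 16.** Impose $a=\beta_1^2+\beta_2^3$ and $\xi_1=y_1^2$. We check along $\beta_3=0$. On $y_3\ne0$ we have a graph.

On the chart $\beta_2=1$, the section $y_3=\beta_3=0$ is the curve
$$\xi_2^2+\beta_1^2+1=0,\qquad y_1^2=-\beta_1\xi_2.$$
It is smooth, being a double cover of a smooth conic with simple branching.

If $y_3=\beta_2=\beta_3=0$, then $\beta_1y_1=y_1^4+\beta_1^4=0$. This leaves $P_{y_2}$, where the equations eliminate $a$ and $\xi_1$. The orbifold points are $P_{y_3}=\frac17(5,3,2)$ and $P_{y_2}=\frac15(4,3,1)$.

**No. 8.** Impose $\beta_1=a^2$ and $\beta_2=y_2$. On $y_1=\beta_3=0$ we find $\xi_2=\xi_3=y_2=0$ and $\xi_1^2+a^5=0$.

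Where $y_3\ne0$ we have a graph. Elsewhere on this locus $a\xi_1\ne0$, and the chart $\beta_1\ne0$ gives the smooth hypersurface $y_2y_3=\xi_1^2+a^5$. The only orbifold point is $P_{y_3}=\frac17(5,4,2)$.

**No. 9.** The charts show that $H\cap\{a=\beta_3\}$ is smooth away from the origin. Cut it by two general forms of degree 3, and add $t$. The base locus is $P_{y_3}$, where the forms eliminate $\beta_1,\beta_2$, giving $\frac15(4,4,1)$.

The locus of weight 3 is the cubic scroll
$$\operatorname{rank}\begin{pmatrix}y_1&\xi_3&-\beta_2\\ \xi_3&y_2&\beta_1\end{pmatrix}\le1.\tag{5.1}$$
The forms cut out three points on it, each of type $\frac13(4,2,1)$.

**No. 17.** Cut $H$ by three general forms of degree 2, and add $t$. The forms miss the $a$-axis. Their base locus is $P_{y_3}$, where they eliminate $\beta_1,\beta_2,a$, giving $\frac14(3,3,1)$.

The other orbifold points are three half points. They are cut out on the cone over (5.1) with vertex $P_a$, and the equations determine $y_3$ at each.

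### 5.3 The two remaining families

**No. 10.** Use $\mathsf C_2$ format with $d(\theta_i)=4$ and $d(\theta_{ij})=5$. Write $x_i=\theta_i$, $y_i=\theta_{jk}$ and $b_i=A_{jk}$, and put
$$A_1=A_2=A_3=w,\qquad \sum b_i=0,\qquad \sum x_i=w^2,\qquad \lambda=b_1-b_2,$$
where $d(w)=2$. Then $B=\{b_1=b_2=0\}\cup\{w=0\}$.

On the section $b_1=b_2=0$, the equations are
$$x_ix_j=x_iy_i=0,\qquad y_jy_k=wx_i^2.$$
Where $x_i\ne0$, this section is the smooth surface $y_jy_k=w^5$ with $w\ne0$. The other points are the $P_{y_i}$, where the equations eliminate $y_j,y_k,x_i,b_i$.

Now take $w=0$ with the $b_i$ not all zero. If $b_1b_2b_3\ne0$, eliminating the $y_i$ leaves
$$x_1x_2x_3=\lambda b_1b_2b_3.$$
This is smooth, because the right side is a binary form without repeated factors.

If, say, $b_3=0$, then $x_3y_3=\lambda b_1b_2\ne0$. On the section $w=b_3=0$ we can solve for all the $y_i$, leaving $x_1x_2=0$ with $x_1+x_2\ne0$. This is smooth too.

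The orbifold points are the three $P_{y_i}=\frac15(2,3,4)$, and one point $\frac13(2,4,4)$ on the line of weight 3, where $\lambda=0$.

**No. 18.** Use $\mathsf G_2^{(4)}$ format with $A_1=A_3=1$, and name the variables as in §4.2. Give $(x_1,x_2,x_3,x_4,y,z)$ the weights $(4,3,4,3,5,5)$. With $d(w)=2$, put
$$b=c=w,\quad A_2=x_2,\quad A_4=x_4,\quad\lambda_{13}=0,\quad\lambda_{24}=w^2,$$
and add $t$.

On $w=1$, eliminating $y,z,x_3$ leaves
$$x_1^2+x_2^2+x_4^2-x_1x_2x_4=-1.$$
This is smooth, since the left side has critical values 0 and 4.

On $w=0$, the equations include
$$x_1x_3=x_2x_4=x_2x_3=x_1x_4=0,$$
$$x_1y=x_2^3,\qquad x_2z=x_1^2,\qquad x_4y=x_3^2,\qquad x_3z=x_4^3.$$
This section is smooth where $x_1x_2\ne0$ or $x_3x_4\ne0$. The other points are $P_y$ and $P_z$. There the full equations eliminate $w,x_1,x_4,z$ and $w,x_2,x_3,y$ respectively.

Both points are of type $\frac15(4,3,1)$. There are also two half points, given by $w=1$, $x_2=x_4=0$, $x_1^2=-1$.

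Lemma 4.1 now applies to all eighteen rows, which proves Theorem 1.2. ∎
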